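# Inverse dynamic virial theorem and scale-invariant dynamics at finite scattering length

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamic virial theorem ties the size of a gas with zero-range interactions to its energy and Tan's contact, but it is a single equation for several unknown functions. We show that it can be inverted. For a given initial state and trap, the history of the cloud size determines the scattering length, the contact, the energy and the many-body state. Conversely, every smooth size history compatible with the initial state is produced, over a finite time, by exactly one ramp of the scattering length. No hydrodynamic, adiabatic or perturbative approximation is made. As an application, the cloud follows the scale-invariant law if and only if the product of scattering length and contact is constant. A gas far from equilibrium can therefore breathe without damping at twice the trap frequency at finite scattering length. We find the sharp threshold for collapse under this condition, and an exact formula for the energy pumped in by an arbitrary ramp.

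## I. Introduction

Few exact statements about a strongly interacting system survive when it is driven far from equilibrium. Ultracold atoms are well suited to testing those that do, since both the trap frequency $\omega(t)$ and the scattering length $a(t)$ can be varied, and the size of the cloud is easily recorded.

Such statements usually involve Tan's contact $C$ [1,2]. Peng [3] showed that in an isotropic harmonic trap the moment of inertia $I=\langle\sum_j mr_j^2\rangle$ and the energy $E$ obey the dynamic virial theorem

$$
\frac14\ddot I+\omega^2I=E+\frac{\hbar^2C}{8\pi ma}. \tag{1}
$$

This relation is not closed. At finite $a$ the contact has been supplied by an adiabatic ansatz [3,4] or by perturbation theory around a scale-invariant point [5,6]. The energy has been inferred from the size for power-law ramps at short times [3]. Closed dynamics is available at unitarity [7], where experiments find scale-invariant expansion and long-lived breathing [8–10]. At finite $a$, the known exact solutions rescale a stationary state while $a$ follows the scale factor [7,11].

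In this work we invert Eq. (1). Combining it with Tan's sweep theorem gives

$$
\dddot I+4\omega^2\dot I+4\omega\dot\omega I=\frac{\hbar^2}{2\pi ma^2}\,\frac{d(aC)}{dt}, \tag{2}
$$

whose fixed-$a$ case appears in Ref. [3]. Equation (2) is elementary, but it identifies $aC$ as the variable that the cloud size controls. With this variable we prove the **inverse dynamic virial theorem**. For a given initial state and trap, and under the conditions stated in Sec. II:

1. Two ramps $a(t)$ that give the same $I(t)$ are identical. Hence $a(t)$, $C(t)$, $E(t)$ and the state are causal functionals of the cloud size.
2. Every smooth function with the correct initial values of $I$, $\dot I$ and $\ddot I$ is, over a finite time, the cloud size produced by some ramp.

The theorem holds for pure and mixed states and at any interaction strength, including ramps through resonance. Its main consequence is that scale-invariant size dynamics is not confined to unitarity or to stationary states. It is obtained for arbitrary regular initial states by the ramp that keeps $aC$ fixed.

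The two statements are analogs of the Runge–Gross and van Leeuwen theorems for one-body potentials [13], and the second is a form of tracking control [14]. Here the unknown is a singular interaction, the datum is one function of time, and analyticity in time is not assumed. For two atoms, the equation with constant $aC$ is the critical point-concentrated nonlinear Schrödinger equation of Adami *et al.* [15].

Section II states and proves the theorem. It is then applied to monopole oscillations (Sec. III), to free and Efimovian expansion (Sec. IV), and to energy growth under increasing interactions (Sec. V). Section VI concludes.

## II. Inverse dynamic virial theorem

### A. Model and statement

We consider $N$ two-component fermions, with both components present, and set $\hbar=m=1$. Define

$$
\kappa=\frac1a,\qquad X=\frac{C}{4\pi},\qquad \lambda=\frac{\kappa}{X},\qquad \Theta=\frac14\ddot I+\omega^2I .
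$$

The energy is linear in $\kappa$ [1,2]:

$$
E=h_\kappa[\psi]\equiv h[\psi]-\kappa X[\psi],\qquad X[\psi]=\|B\psi\|^2 .
$$

Here $h$ is the energy at unitarity, trap included, and $B\psi$ collects the coefficients of the $1/r_{ij}$ singularities of $\psi$. We write $H_\kappa$ for the Hamiltonian and $\hat X=B^\dagger B$. For a mixed state we take $\psi=\sqrt\rho$ with the Hilbert–Schmidt norm, and let operators act from the left.

We assume, as is implicit in Eq. (1), that the zero-range model is stable: $h$ is a closed quadratic form and the free-space Hamiltonian is bounded below. For equal masses this has been proved for $(N-1)+1$ and $2+2$ fermions [16].

By scaling, the lowest free-space energy for $\kappa>0$ is $-\epsilon\kappa^2$. If the lowest threshold consists of $N/2$ dimers, then $\epsilon=N/2$. Optimizing the inequality $h_{\rm free}-\kappa X\ge-\epsilon\kappa^2\|\varphi\|^2$ over $\kappa$ gives

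$$
X[\varphi]^2\le4\epsilon\,\|\varphi\|^2h_{\rm free}[\varphi]\le4\epsilon\,\|\varphi\|^2h[\varphi], \tag{3}
$$

and $4\epsilon$ is the best constant.

We use two published identities, Eq. (1) and the sweep theorem [1,2]:

$$
\Theta=E+\tfrac12\kappa X=h-\tfrac12\lambda X^2,\qquad \dot E=-\dot\kappa X+\omega\dot\omega I. \tag{4}
$$

Differentiating the first and inserting the second gives

$$
\dot\Theta-\omega\dot\omega I=\tfrac12\big(\kappa\dot X-\dot\kappa X\big)=-\tfrac12X^2\dot\lambda . \tag{5}
$$

This is Eq. (2), written so that it is regular at resonance.

It suffices to treat a static trap. Let $\omega_0>0$ be the frequency at which the gas is prepared, and let $\omega^2(t)$ be any twice continuously differentiable function for $t\ge0$. Define $b(t)$ by

$$
\ddot b+\omega^2b=\omega_0^2/b^3,\qquad b(0)=1,\quad \dot b(0)=0 .
$$

The scaling transformation [7,11], with new time $\tau=\int dt/b^2$, maps the gas to one in the static trap $\omega_0$, with

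$$
\tilde\kappa=b\kappa,\qquad \tilde X=bX,\qquad \tilde I=I/b^2,\qquad \tilde\lambda=\lambda . \tag{6}
$$

We work in this frame until Sec. IV, dropping the tildes and writing $t$ for $\tau$.

Let $\mathcal V$ be the space of finite-energy states, with norm $\|\varphi\|_1^2=h[\varphi]\ge\frac32\omega_0\|\varphi\|^2$. Equation (3) implies, for every $\eta>0$,

$$
\|B\varphi\|^2\le\eta\|\varphi\|_1^2+\frac{\epsilon}{\eta}\|\varphi\|^2 . \tag{7}
$$

For a Lipschitz ramp $\kappa(t)$, the sweep theorem and Eq. (7) show that the unitary evolution is bounded on $\mathcal V$ in both time directions; see Ref. [17] for the general theory.

We call the initial data $(\psi_0,\kappa_0)$ *regular* if $\kappa_0$ is finite, $X_0=X[\psi_0]>0$ and $H_{\kappa_0}\psi_0\in\mathcal V$. Gibbs states qualify, as do eigenstates and their finite superpositions with nonzero contact. We call a ramp *admissible* if $\kappa(t)$ is Lipschitz, $\kappa(0)=\kappa_0$, and $\dot\psi$ is bounded in $\mathcal V$ on finite intervals. We show below that every continuous, piecewise $C^2$ ramp starting at $\kappa_0$ is admissible.

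**Theorem.** *Fix regular initial data.*

*(i) Let two admissible ramps have positive contacts on $[0,T]$. Then for $t\le T$*

$$
\|\psi_2-\psi_1\|_1+|\kappa_2-\kappa_1|+|X_2-X_1|\le c\left[\int_0^t\big(\dot\Theta_2-\dot\Theta_1\big)^2ds\right]^{1/2}, \tag{8}
$$

*where $c$ depends only on $N$, $\omega_0$, $T$, the admissibility bounds and the minima of the contacts. If $I_1=I_2$ on $[0,T]$ and $X_1>0$ there, the ramps coincide on $[0,T]$. For a Gibbs state at nonzero temperature, positivity of the contact is automatic.*

*(ii) Let $J(t)$ be a $C^4$ function whose value and first two derivatives at $t=0$ equal those of $I$. There are $T>0$ and an admissible ramp such that $I=J$ on $[0,T]$.*

The difficulty is that $\dot\kappa$ and $\dot X$ enter Eq. (5) at the same order, so direct iteration loses derivatives. In terms of $\lambda$, the offending term turns out to be a total time derivative in both parts of the proof. Below, $c$ denotes constants that may change from line to line.

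### B. Uniqueness and stability

We use a relative energy, in the spirit of Dafermos [18]. Put

$$
\varphi=\psi_2-\psi_1,\quad \delta=\kappa_2-\kappa_1,\quad \xi=X_2-X_1,\quad \mu=\lambda_2-\lambda_1,\quad \theta=\Theta_2-\Theta_1 .
$$

All of these are Lipschitz in time, and all vanish at $t=0$. From the definitions and Eq. (5),

$$
|\xi|\le c\|B\varphi\|,\qquad \delta=\lambda_2\xi+\mu X_1,\qquad |\dot\mu|\le c\big(|\xi|+|\dot\theta|\big). \tag{9}
$$

The difference of the two states obeys $i\dot\varphi=H_{\kappa_1}\varphi-\delta\hat X\psi_2$. Hence

$$
\frac{d}{dt}\|\varphi\|^2\le2|\delta|\,\|B\psi_2\|\,\|B\varphi\| \tag{10}
$$

and

$$
\frac{d}{dt}h_{\kappa_1}[\varphi]=-\dot\kappa_1\|B\varphi\|^2+2\delta\,\mathrm{Re}\langle B\dot\varphi,B\psi_2\rangle .
$$

Since $\dot\xi=2\,\mathrm{Re}\langle B\dot\varphi,B\psi_2\rangle+2\,\mathrm{Re}\langle B\dot\psi_1,B\varphi\rangle$, the last equation becomes

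$$
\frac{d}{dt}h_{\kappa_1}[\varphi]=\delta\dot\xi-\dot\kappa_1\|B\varphi\|^2-2\delta\,\mathrm{Re}\langle B\dot\psi_1,B\varphi\rangle . \tag{11}
$$

Only $\delta\dot\xi$ is not controlled by $\|\varphi\|_1$ and $\mu$. By Eq. (9),

$$
\delta\dot\xi=\frac{d}{dt}\Big(\tfrac12\lambda_2\xi^2+\mu X_1\xi\Big)-\tfrac12\dot\lambda_2\xi^2-\big(\dot\mu X_1+\mu\dot X_1\big)\xi . \tag{12}
$$

We therefore define

$$
\mathcal R=h_{\kappa_1}[\varphi]-\tfrac12\lambda_2\xi^2-\mu X_1\xi+M\big(\|\varphi\|^2+\mu^2\big).
$$

Apart from the term with $M$, $\mathcal R$ differs from $\|\varphi\|_1^2$ by at most $c(\|B\varphi\|^2+\mu^2)$. By Eq. (7), a large enough constant $M$ gives $\mathcal R\ge\frac12(\|\varphi\|_1^2+\mu^2)$.

Equations (9)–(12) now yield

$$
\dot{\mathcal R}\le c\big(\|B\varphi\|^2+\mu^2+\dot\theta^2\big)\le c\big(\mathcal R+\dot\theta^2\big).
$$

Since $\mathcal R(0)=0$, Grönwall's inequality and Eq. (9) prove Eq. (8).

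Suppose next that $I_1=I_2$ and that only $X_1>0$ is known. Let $t_*$ be the last time up to which the ramps agree. The states agree at $t_*$, so $X_2>0$ slightly beyond it. Equation (8), restarted at $t_*$, extends the agreement. Hence $t_*=T$.

Finally, for a Gibbs state $X(t)=\sum_jp_j\|BU(t)|j\rangle\|^2$, where $U(t)$ is the propagator and every $p_j>0$. The vectors $U(t)|j\rangle$ span a dense subspace of $\mathcal V$. Thus $X(t)=0$ would force $B=0$, which is false. This proves (i).

### C. Existence

Let $\Theta_J=\ddot J/4+\omega_0^2J$, a $C^2$ function. Equation (5) suggests solving

$$
i\dot\psi=H_\kappa\psi,\qquad \kappa=\lambda X[\psi],\qquad \dot\lambda=-\frac{2\dot\Theta_J}{X[\psi]^2}. \tag{13}
$$

Let $P_n$ project onto energies of $H_{\kappa_0}$ below $n$. On its range the forms $h$ and $X$ are bounded, so the projected system (13) is an ordinary differential equation. We start it from $P_n\psi_0$, with $\lambda(0)$ chosen so that $\kappa(0)=\kappa_0$. Then $\chi=\dot\psi$ has the initial value $-iP_nH_{\kappa_0}\psi_0$, which is bounded in $\mathcal V$ uniformly in $n$.

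The projected evolution satisfies $\dot h=\kappa\dot X$. It therefore conserves

$$
h-\tfrac12\lambda X^2-\Theta_J . \tag{14}
$$

Take $n$ large, and consider times $t\le1$ up to which $X_0/2\le X\le2X_0$ and $|\lambda-\kappa_0/X_0|\le1$. There $\kappa$, $\dot\lambda$ and, by Eq. (14), $\|\psi\|_1$ are bounded. Moreover

$$
|\dot X|\le c\|B\chi\|,\qquad |\dot\kappa|+|\ddot\lambda|\le c\big(1+\|B\chi\|\big), \tag{15}
$$

with constants independent of $n$.

Differentiating the Schrödinger equation gives $i\dot\chi=H_\kappa\chi-\dot\kappa\hat X\psi$. Using $\ddot X=2\|B\chi\|^2+2\,\mathrm{Re}\langle B\psi,B\dot\chi\rangle$, we find

$$
\frac{d}{dt}h_\kappa[\chi]=\dot\kappa\big(\ddot X-3\|B\chi\|^2\big),\qquad
\frac{d}{dt}\|\chi\|^2\le2|\dot\kappa|\,\|B\psi\|\,\|B\chi\| . \tag{16}
$$

Because $\dot\kappa=\lambda\dot X+\dot\lambda X$, the term $\dot\kappa\ddot X$ is a total derivative up to lower-order terms. Define

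$$
\mathcal E=h_\kappa[\chi]-\tfrac12\lambda\dot X^2-\dot\lambda X\dot X+M\big(1+\|\chi\|^2\big).
$$

By Eqs. (7) and (15), a large $M$ gives $\mathcal E\ge\frac12(1+\|\chi\|_1^2)$. Equations (15) and (16) give

$$
\dot{\mathcal E}=-3\dot\kappa\|B\chi\|^2-\tfrac32\dot\lambda\dot X^2-\ddot\lambda X\dot X+M\frac{d}{dt}\|\chi\|^2\le c\,\mathcal E^{3/2}. \tag{17}
$$

Thus $\mathcal E\le4\mathcal E(0)$ for $t\le1/(c\sqrt{\mathcal E(0)})$. During that time $\dot X$ and $\dot\lambda$ are bounded. It follows that $X$ and $\lambda$ stay in their assumed ranges up to a time $T>0$ independent of $n$.

We now pass to the limit. On $[0,T]$ the functions $\kappa_n$ and $\lambda_n$ are uniformly Lipschitz, and so is $\psi_n$ in $\mathcal V$. Along a subsequence, $\kappa_n$ and $\lambda_n$ converge uniformly, and $\psi_n(t)$ converges weakly in $\mathcal V$ for every $t$.

Testing against the ranges of the $P_n$, whose union is dense in $\mathcal V$, shows that the limit $\psi$ solves the Schrödinger equation with the limiting ramp. Its derivative $\dot\psi$ is bounded in $\mathcal V$, so this ramp is admissible.

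The evolution conserves the norm, so $\|\psi_n(t)\|\to\|\psi(t)\|$ and the convergence is strong in the Hilbert space. Equation (3), applied to $\psi_n-\psi$, then gives $X[\psi_n]\to X[\psi]$. Hence the limit solves Eq. (13).

By Eq. (5), $\dot\Theta=\dot\Theta_J$. The functions $I$ and $J$ thus satisfy the same linear third-order equation with the same initial data, and $I=J$. This proves (ii).

It remains to check that a prescribed $C^2$ ramp is admissible. In Eq. (16) write $\dot\kappa\ddot X=\frac{d}{dt}(\dot\kappa\dot X)-\ddot\kappa\dot X$, and take

$$
\mathcal E=h_\kappa[\chi]-\dot\kappa\dot X+M\big(1+\|\chi\|^2\big).
$$

Now $\dot\kappa$ and $\ddot\kappa$ are bounded, so $\dot{\mathcal E}\le c\,\mathcal E$, and $\chi$ stays bounded in $\mathcal V$ on every finite interval. For a continuous, piecewise $C^2$ ramp the argument is repeated on each piece.

## III. Monopole oscillations

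The cloud in a static trap oscillates without damping at $2\omega_0$ exactly when $\Theta$ is constant. By Eq. (5), as long as the contact is positive, this happens if and only if

$$
\lambda=\frac{4\pi}{a(t)\,C(t)}=\text{const}. \tag{18}
$$

Unitarity is the special case $\lambda=0$. For any regular initial state, however far from equilibrium, the theorem supplies a unique ramp satisfying Eq. (18) over a finite time. Along it,

$$
I(t)=\frac{\Theta}{\omega_0^2}+\Big[I(0)-\frac{\Theta}{\omega_0^2}\Big]\cos2\omega_0t+\frac{\dot I(0)}{2\omega_0}\sin2\omega_0t . \tag{19}
$$

The reason is that $X^2$ scales like a kinetic energy, so the conserved functional $h-\lambda X^2/2$ contains no interaction length. The contact in Eq. (18) is an ensemble average. The ramp is therefore a fixed function of time for each preparation, and no measurement is needed during the evolution.

*Threshold.* Let $\lambda_c=1/(2\epsilon)$. For $\lambda<\lambda_c$, Eq. (3) gives

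$$
h\le\frac{\Theta}{1-2\epsilon\max(\lambda,0)} . \tag{20}
$$

The energy, the contact and $1/a$ then remain bounded for as long as the ramp exists. This case comprises all $a<0$, and all $a>0$ with $aC>8\pi\epsilon$. For $\epsilon=N/2$ the last condition is $C>4\pi N/a$, the contact of $N/2$ free dimers.

The threshold is sharp, by the argument of Glassey and Weinstein [19]. For $\lambda>\lambda_c$, optimality of Eq. (3) provides a state with $h_{\rm free}<\lambda X^2/2$. Compressing this state makes the trap energy negligible, so that $\Theta<0$. Equation (19) would then give

$$
I(\pi/2\omega_0)=2\Theta/\omega_0^2-I(0)<0 .
$$

No ramp can maintain Eq. (18) that long.

*Lifetime near resonance.* For constant $\lambda$, every term in Eq. (17) contains $\dot\kappa=\lambda\dot X$. For $|\lambda|\le\lambda_c/2$, Eq. (20) replaces the restrictions on $X$ made above, and the equation for $\lambda$ requires no lower bound on $X$. Hence $\dot{\mathcal E}\le c|\lambda|\mathcal E^{3/2}$, and the exact ramp lasts at least for a time

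$$
T=c'/|\lambda| . \tag{21}
$$

The constant $c'>0$ depends only on $N$, $\omega_0$ and bounds on $\|\psi_0\|_1$ and $\|H_{\kappa_0}\psi_0\|_1$. The guaranteed number of undamped periods thus grows at least like $|a|C$.

*All times.* We have not proved that the exact ramp exists forever. For every $\lambda<\lambda_c$ and every initial state in $\mathcal V$, however, a staircase ramp with arbitrarily short steps $\Delta$ achieves

$$
|\kappa(t)-\lambda X(t)|+|\Theta(t)-\Theta_0|\le c\,\Delta^{1/4}\qquad\text{for all }t\ge0, \tag{22}
$$

where $\Theta_0=h[\psi_0]-\lambda X_0^2/2$. The deviation from Eq. (19), evaluated with $\Theta_0$, is then at most $c\Delta^{1/4}t$.

The construction adapts the conservative midpoint scheme of Ref. [20]. Let $\psi_j$ be the state at time $j\Delta$, with $h_j=h[\psi_j]$ and $X_j=X[\psi_j]$. Let $Y(k)$ be the value of $X$ after evolving $\psi_j$ for a time $\Delta$ at constant $\kappa=k$. The function $Y$ is continuous, because the evolved state is continuous in $k$ in the Hilbert space and locally bounded in $\mathcal V$, and Eq. (3) applies. We choose $k$ to solve

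$$
g(k)\equiv k-\tfrac12\lambda\,[X_j+Y(k)]=0 .
$$

Energy conservation during the step reads $h_{j+1}=h_j+k(Y-X_j)$. It guarantees a root in each case:

- If $\lambda\le0$, then $g(0)\ge0$. For $k<0$, $h_{j+1}\ge0$ gives $Y\le X_j+h_j/|k|$, so $g\to-\infty$ as $k\to-\infty$.
- If $0<\lambda<\lambda_c$, then $g(0)\le0$. For $k>0$, Eq. (3) gives $Y\le4\epsilon k+2\sqrt{\epsilon h_j}$, so $g\ge(1-2\epsilon\lambda)k-c\to+\infty$.

At the root, $h_{j+1}-h_j=\frac12\lambda(X_{j+1}^2-X_j^2)$. Hence $h_j-\lambda X_j^2/2=\Theta_0$ for all $j$. Equation (20) bounds $h_j$, $X_j$ and $k$ uniformly in $j$ and $\Delta$. Energy conservation and Eq. (7) then bound $\|\psi\|_1$ within each step.

The inequality $|e^{-ix}-1|^2\le2|x|$ gives $\|\psi(t)-\psi_j\|^2\le c\Delta$ within a step. By Eq. (3), $|X(t)-X_j|\le c\Delta^{1/4}$, and therefore $|k-\lambda X_j|\le c\Delta^{1/4}$. Equation (22) follows from

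$$
\Theta(t)-\Theta_0=\tfrac12k\,[X(t)-X_j]+\tfrac12X_j(\lambda X_j-k).
$$

## IV. Free and Efimovian expansion

We return to the laboratory frame. Since $\lambda$ is invariant under Eq. (6), the condition $aC=\text{const}$ removes the source in Eq. (2) for every trap protocol.

In free expansion, the size then obeys

$$
I(t)=I(0)+\dot I(0)\,t+2\Theta t^2 . \tag{23}
$$

Here $b=\sqrt{1+\omega_0^2t^2}$, so the whole expansion takes the finite comoving time $\pi/2\omega_0$. By Eq. (21), if $|\lambda|$ is small enough, an exact ramp realizing Eq. (23) exists for **all** $t\ge0$, for nonstationary initial states too.

For $\omega\propto1/t$, the source-free Eq. (2) is the equation of the Efimovian expansion [21]. Its solutions are therefore also realized exactly at finite $a$, for the lifetime of the ramp.

For a stationary initial state, the ramp is the known one, $a=a(0)\,b(t)$, with $C=C(0)/b(t)$ and $I=I(0)\,b^2(t)$ [7,11]. Part (i) adds that no other admissible ramp produces this size history. In particular, a thermal gas at fixed finite $a\neq0$ cannot follow $I=I(0)\,b^2$ on any initial interval on which $b$ varies.

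## V. Energy growth under increasing interactions

The functionals in part (i) are implicit in general. They become explicit when the ramp is also known. Eliminating $X$ from Eq. (4) gives, on any interval where $a$ is finite,

$$
a^2E\,\Big|_0^t=\int_0^t\left[\Big(\frac14\ddot I+\omega^2I\Big)\frac{d(a^2)}{ds}+a^2\omega\dot\omega I\right]ds . \tag{24}
$$

Equation (1) then gives the contact. Equation (24) uses only Eq. (4), so it also applies to ramps that start from $a=0$ with bounded energy.

This is the setting of the maximum energy growth theorem of Qi, Shi and Zhai [12]. In free expansion from $a=0$,

$$
E(t)=\frac{1}{4a^2(t)}\int_0^t\ddot I\,\frac{d(a^2)}{ds}\,ds . \tag{25}
$$

For their ramp $a\propto\sqrt t$ this reduces to

$$
E(t)=\frac{\dot I(t)-\dot I(0)}{4t}, \tag{26}
$$

at all times and densities.

As a check, take $a\propto t^\alpha$ and suppose that $\ddot I-4E(0)\propto t^p$. Equation (25) gives

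$$
E(t)-E(0)=\frac{\alpha}{2(2\alpha+p)}\,\big[\ddot I-4E(0)\big].
$$

With $p=\alpha$ for $\alpha\ge1/2$ and $p=1-\alpha$ for $\alpha<1/2$, this reproduces the three short-time relations of Ref. [3]. Those relations require the two-body solution for the contact and a power-law ramp, whereas Eq. (25) requires neither.

## VI. Conclusions

The dynamic virial theorem can be inverted for the full many-body evolution. Given the initial state and the trap, the cloud size determines the ramp, the contact, the energy and the state, and any compatible smooth size history can be produced for a finite time. The size responds to the single variable $aC$. Holding it fixed restores scale-invariant size dynamics at finite scattering length, with a sharp collapse threshold at $aC=8\pi\epsilon$.

The results assume a stable zero-range model and an isotropic trap. The constants may depend on $N$, and the inversion theorem does not cover sudden jumps of $a$ or passages through $a=0$. It remains open whether, below the threshold, the exact ramp with constant $aC$ lasts forever for every regular state in a static trap. Equations (18) and (26) can be tested with existing spherical traps [9,10].

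## References

[1] S. Tan, Ann. Phys. (N.Y.) **323**, 2952, 2971, 2987 (2008).

[2] F. Werner and Y. Castin, Phys. Rev. A **86**, 013626 (2012).

[3] S.-G. Peng, *Dynamic virial theorem at nonequilibrium and applications*, arXiv:2205.11731.

[4] C. Qu, L. P. Pitaevskii and S. Stringari, arXiv:1608.08566.

[5] S. Moroz, Phys. Rev. A **86**, 011601(R) (2012).

[6] J. Maki, S. Zhang and F. Zhou, Phys. Rev. Lett. **128**, 040401 (2022).

[7] Y. Castin, C. R. Physique **5**, 407 (2004); F. Werner and Y. Castin, Phys. Rev. A **74**, 053604 (2006).

[8] E. Elliott, J. A. Joseph and J. E. Thomas, Phys. Rev. Lett. **112**, 040405 (2014).

[9] L. Wang *et al.*, *Scale invariance of a spherical unitary Fermi gas*, arXiv:2311.15779.

[10] D. Sun *et al.*, *Persistent breather and dynamical symmetry in a unitary Fermi gas*, arXiv:2411.18022.

[11] C. Lobo and S. D. Gensemer, Phys. Rev. A **78**, 023618 (2008); V. Gritsev, P. Barmettler and E. Demler, New J. Phys. **12**, 113005 (2010).

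[12] R. Qi, Z. Shi and H. Zhai, Phys. Rev. Lett. **126**, 240401 (2021).

[13] E. Runge and E. K. U. Gross, Phys. Rev. Lett. **52**, 997 (1984); R. van Leeuwen, Phys. Rev. Lett. **82**, 3863 (1999).

[14] A. G. Campos, D. I. Bondar, R. Cabrera and H. A. Rabitz, Phys. Rev. Lett. **118**, 083201 (2017).

[15] R. Adami, G. Dell'Antonio, R. Figari and A. Teta, Ann. Inst. H. Poincaré C **20**, 477 (2003); **21**, 121 (2004).

[16] T. Moser and R. Seiringer, Commun. Math. Phys. **356**, 329 (2017); Math. Phys. Anal. Geom. **21**, 19 (2018).

[17] J. Kisyński, Studia Math. **23**, 285 (1964).

[18] C. M. Dafermos, Arch. Ration. Mech. Anal. **70**, 167 (1979).

[19] R. T. Glassey, J. Math. Phys. **18**, 1794 (1977); M. I. Weinstein, Commun. Math. Phys. **87**, 567 (1983).

[20] M. Delfour, M. Fortin and G. Payre, J. Comput. Phys. **44**, 277 (1981).

[21] S. Deng *et al.*, Science **353**, 371 (2016).
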